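\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\usepackage{physics}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Distinguishing Density Matrices of Pulsed Light with Slow Detectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent and stationary density matrices of pulsed light were recently argued to be equivalent in measurement because photodetectors are slow. For arbitrary states of a frequency comb and an arbitrary timing response, we determine exactly which density matrices give the same photocount statistics, and we bound sharply how well states with equal photon statistics can be told apart. We then show that slowness does not protect the equivalence. With passive optics and independent phase-random lasers, a detector of any speed reveals everything except one global phase. For line spacing $\Omega$ and Gaussian timing error $\sigma$, the lasers lower the required number of photocounts from at least order $e^{\sigma^2\Omega^2}$ to order $\sigma^2\Omega^2$. We prove that no auxiliary light without coherence between frequencies, classical or not, improves this scaling.
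\end{abstract}

\maketitle

\textit{Introduction---}Trains of short pulses are a standard resource for multimode quantum optics \cite{Fabre} and, as frequency combs, for precision spectroscopy \cite{Coddington}. A quantum calculation with such light starts from a model density matrix, so we need to know which features of the model are measurable and which are conventions.

For a single mode the answer is known. Without an external phase reference, a coherent state cannot be told from its phase average \cite{Molmer,vanEnk,Bartlett}. A pulse has one phase for each of its modes, and van der Veen and James \cite{vdVJ} recently proposed that the randomness of all of them is also a convention. They studied products of the Poissonian states
\begin{equation}
 \hat\rho_j=e^{-|\alpha_j|^2}\sum_{n,m}\frac{\alpha_j^n(\alpha_j^*)^m}{\sqrt{n!\,m!}}\,\xi^{|n-m|}\ket{n}\bra{m},
 \label{eq:xi}
\end{equation}
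which run from a mode-locked train ($\xi=1$) to a stationary mixture of number states ($\xi=0$), and a similar family of squeezed states. They found that photocount rates averaged over a whole number of pulses do not depend on $\xi$, with an explicit calculation through second order. They concluded that any of these models may be used.

Related limits are known for particular measurements. Integrating detectors and time-independent filters cannot measure the spectral phase of a classical pulse \cite{Wong}. Hong--Ou--Mandel interference with such detectors misses the coherence between different pairs of comb lines \cite{Lingaraju}, and timing jitter lowers the visibility of frequency-bin beats \cite{Vinet}. The usual remedies are fast modulators, nonlinear crystals, a second comb \cite{Coddington}, or, in a recent proposal, frequency-encoded ancillas \cite{Ancilla}. One can also put a continuous laser between two lines and multiply the two beat notes \cite{Reid}. To our knowledge, no earlier work classifies the quantum states that a given detector confuses, or finds how many photons are needed to separate them.

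In this letter we do both, for all states of a comb and for the complete list of detection times. The result of Ref.~\cite{vdVJ} is a special case, and we identify the only detectors for which it holds. We then add auxiliary light that has no coherence between frequencies, such as the $\xi=0$ light of Eq.~(\ref{eq:xi}) itself. Such light carries no phase or timing reference, yet it destroys the equivalence for every detector. Our principal result is the number of photocounts this takes, with upper and lower bounds that match up to a constant factor.

\textit{Photocount record---}The signal is a beam with lines $\omega_j=\omega_0+j\Omega$, $j=0,\ldots,M-1$, and period $\tau=2\pi/\Omega$. The number of lines is finite but arbitrary. The state $\hat\rho$ may be nonclassical and entangled between lines. We write $\hat N$ for the total photon number and $\Delta\hat\rho$ for the diagonal part of $\hat\rho$ in the basis $\ket{\bm m}=\ket{m_0,\ldots,m_{M-1}}$. Thus $\Delta\hat\rho$ is the average of $\hat\rho$ over independent uniform phases of the lines.

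We quantize over the observed length of beam $cT$, so that no photon is counted twice. Here $T$ is a multiple of $\tau$, and times are taken modulo $T$. The beam passes through any passive, time-independent linear network. Detector $d$ then sees the field
\begin{equation}
 \hat E_d(t)=\frac{1}{\sqrt T}\sum_jS_{dj}\hat a_je^{-i\omega_jt},\qquad\sum_d|S_{dj}|^2\le1,
\end{equation}
where $S$ includes losses and efficiencies.

Each click is reported with an independent timing error of probability density $p$, as in Ref.~\cite{Gouzien}. We neglect dead time. The frequency response is $R(\omega)=\int p(s)e^{i\omega s}\dd{s}$, and the rate of $n$-fold clicks at $x_i=(d_i,t_i)$ is \cite{Kelley,MandelWolf}
\begin{equation}
 w^{(n)}=\Big\langle{:}\prod_{i=1}^n\int p(t_i-s)\hat E_{d_i}^\dagger(s)\hat E_{d_i}(s)\dd{s}{:}\Big\rangle.
 \label{eq:wn}
\end{equation}
Up to state-independent factors, the rates of Ref.~\cite{vdVJ} correspond to $S_{dj}\propto\sqrt{\omega_j}$ and to $p$ uniform over a whole number of periods. Our other example is the Gaussian response $R(\omega)=e^{-\sigma^2\omega^2/2}$.

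Each factor in Eq.~(\ref{eq:wn}) is the second-quantized form of the one-photon operator
\begin{equation}
 \bra{k}\hat\Pi(d,t)\ket{j}=\frac{S_{dk}^*S_{dj}}{T}R(\omega_j-\omega_k)e^{-i(\omega_j-\omega_k)t}.
 \label{eq:povm}
\end{equation}
Normal ordering assigns different factors to different photons. The experiment therefore measures $\hat N$ and applies the measurement $\hat\Pi$ to each photon. A lost photon corresponds to the diagonal operator with entries $1-\sum_d|S_{dj}|^2$. We call the list of all clicks the \emph{record}, and its mean length $\bar n$ the mean count.

We compare two distributions of the record by their overlap $B=\int\sqrt{PP'}$. For equal priors, the least probability of error in deciding between them satisfies \cite{Fuchs}
\begin{equation}
 \tfrac12\big(1-\sqrt{1-B^2}\big)\le P_{\rm err}\le\tfrac12B.
 \label{eq:err}
\end{equation}
We use four standard facts. The overlap is jointly concave, it multiplies over independent runs, $\sqrt{1-B}$ is a metric, and any measurement on two pure states gives $B\ge|\braket{\Psi}{\Psi'}|$.

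\textit{Equivalent density matrices---}Call two occupation patterns $\bm m$ and $\bm m'$ \emph{linked} if they have the same total $N$ and their photons can be listed by line, as $\bm j=(j_1,\ldots,j_N)$ and $\bm k=(k_1,\ldots,k_N)$, so that
\begin{equation}
 R\big((j_i-k_i)\Omega\big)\ne0\quad\text{for every }i.
\end{equation}
Every pattern is linked to itself, since $R(0)=1$.

The $N$-photon part of the state gives the outcomes $x_1,\ldots,x_N$, losses included, with density
\begin{equation}
 \sum_{\bm j,\bm k}\frac{\sqrt{\bm m!\,\bm m'!}}{N!}\bra{\bm m}\hat\rho\ket{\bm m'}\prod_{i=1}^N\bra{k_i}\hat\Pi(x_i)\ket{j_i}.
 \label{eq:density}
\end{equation}
Here $\bm m$ and $\bm m'$ are the patterns of $\bm j$ and $\bm k$, and $\bm m!=\prod_jm_j!$. By Eq.~(\ref{eq:povm}), only linked patterns contribute.

Conversely, take one detector for each pair of lines $\{j,k\}$, including $j=k$. Divide each line equally and without loss among its $M$ detectors. For detector $\{j,k\}$, the coefficient of $e^{-i(\omega_j-\omega_k)t}$ in $\hat\Pi$ is $R(\omega_j-\omega_k)\ket{k}\bra{j}/MT$. Now consider the density for exactly $N$ clicks at the detectors $\{j_i,k_i\}$. One of its Fourier coefficients is a single term of Eq.~(\ref{eq:density}), so every linked element is measured.

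We have shown that \textit{two density matrices give the same record in every network if and only if their elements agree on all linked pairs of patterns.}

Suppose first that $R(q\Omega)=0$ for $q=1,\ldots,M-1$. Then any two states with the same diagonal are equivalent. This extends the result of Ref.~\cite{vdVJ} to all states, all orders and all networks.

Suppose instead that $R(q\Omega)\ne0$ for one such $q$. The one-photon element between lines $j$ and $j+q$ is then measurable, and for Eq.~(\ref{eq:xi}) it is proportional to $\xi^2\alpha_j\alpha_{j+q}^*$. This happens for a uniform window of any length other than a whole number of periods. Ignorance of the pulse arrival time does not restore the equivalence. The two-photon element between lines $(j-q,j+q)$ and $(j,j)$, when these are occupied, is unchanged by a delay and is proportional to $\xi^4$.

\textit{Approximate equivalence---}A real detector has a small response at the repetition rate rather than none. To quantify the difference, fold the timing error onto $K$ periods,
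\begin{equation}
 p_K(s)=\sum_{l\in\mathbb Z}p(s+lK\tau),
\end{equation}
and define
\begin{equation}
 b=\min_s\int_0^\tau\sqrt{p_1(t)\,p_1(t-s)}\dd{t}.
\end{equation}

Let $\hat\rho$ and $\hat\rho'$ have the same diagonal. Integrating Eq.~(\ref{eq:povm}) over $t$ leaves a diagonal operator. Hence the number $n$ of clicks and their detector labels have the same distribution for both states, and we may condition on them. The density is $\tau$-periodic in each $t_i$, so only the times modulo $\tau$ matter. For $\hat\rho$, these times are a mixture of the products $\prod_ip_1(t_i-s_i)$, where the $s_i$ are the times a perfect detector would report. For $\hat\rho'$ they are another such mixture. Any two of these products have overlap at least $b^n$. Joint concavity and Jensen's inequality then give
\begin{equation}
 B\ge\E\,b^n\ge b^{\bar n}.
 \label{eq:sharp}
\end{equation}
If the lines have independent Poissonian photon numbers, the first bound reads $B\ge e^{-(1-b)\bar n}$.

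The first bound is the best possible for every $p$ and every distribution of $n$. To see this, put all the photons in the pulse mode $M^{-1/2}\sum_j\hat a_j$ and send them to one lossless detector. Let $\hat\rho'$ be the same state delayed by the minimizing $s$, which leaves the diagonal unchanged. Given $n$, the folded times are independent, and their density is $p_1$ convolved with the Fej\'er kernel, or its shift by $s$. This convolution tends to $p_1$ in $L^1$ as $M\to\infty$, so $B\to\E\,b^n$.

For a slow Gaussian detector, $1-b\simeq e^{-\sigma^2\Omega^2}$ (App.~\ref{app:gauss}). Thus \textit{states with the same diagonal remain nearly equivalent until the count is of order $e^{\sigma^2\Omega^2}$, and some can be distinguished at that count.}

\textit{Incoherent auxiliary light---}We now let other light, independent of the signal, enter the unused ports. Its frequencies $\nu$ lie on the grid $\omega_0+\delta\mathbb Z$, where $\delta=\Omega/K$ and $T$ is a multiple of $K\tau$. The choice $K=T/\tau$ admits every mode. We call this light \emph{incoherent} if its state is unchanged by
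\begin{equation}
 \hat U_\theta=\exp\Big[i\sum_\nu\theta(\nu)\hat n_\nu\Big]
 \label{eq:U}
\end{equation}
for every real function $\theta$, where $\hat n_\nu$ counts the photons of frequency $\nu$ in all ports. Independent phase-random lasers, thermal light and number states all qualify.

Our basic element is a \emph{link}: one detector that receives coherent amplitudes $\beta$ and $\beta'$ at frequencies $\nu$ and $\nu'=\nu\pm\delta$. Its clicks form a Poisson process of rate
\begin{equation}
 \frac{|\beta|^2+|\beta'|^2+2\,{\rm Re}\big[\beta^*\beta'R(\nu'-\nu)e^{-i(\nu'-\nu)t}\big]}{T}.
\end{equation}
With $v=|R(\delta)|$, the sum over clicks $X=\sum_ie^{i(\nu'-\nu)t_i}/R(\nu'-\nu)$ therefore has
\begin{equation}
 \E X=\beta^*\beta',\qquad\E|X|^2=|\beta\beta'|^2+\frac{|\beta|^2+|\beta'|^2}{v^2}.
 \label{eq:link}
\end{equation}
If one laser feeds two consecutive links, its phase cancels in the product of their $X$. This is the principle of transfer oscillators \cite{Telle} and of stepped heterodyning \cite{Reid}. We iterate it, crossing each gap $\Omega$ in $K$ steps that the detector can follow.

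Consider the test of $\xi=1$ against $\xi=0$. Use $2K$ links to join the frequencies $\omega_0+l\delta$, $l=0,\ldots,2K$. Three sufficiently bright signal lines supply $l=0,K,2K$, and $2(K-1)$ phase-random lasers supply the rest. Attenuate them so that both inputs of every link have $|\beta|^2=\mu/2$, which makes $\bar n=2K\mu$. Define
\begin{equation}
 W=\prod_{l=1}^{K}\frac{2X_l^*}{\mu}\prod_{l=K+1}^{2K}\frac{2X_l}{\mu}.
\end{equation}
A common shift of all click times leaves $W$ unchanged, so no trigger is needed.

For fixed phases $\varphi_l$ of the inputs, the links are independent. Equation~(\ref{eq:link}) gives $\E W=e^{i(\varphi_0-2\varphi_K+\varphi_{2K})}$, with variance
\begin{equation}
 V=\Big(1+\frac{4}{\mu v^2}\Big)^{2K}-1\le\exp\Big(\frac{16K^2}{\bar nv^2}\Big)-1.
\end{equation}
Neither depends on the auxiliary phases. Set the network phases so that $\E W=1$ for $\xi=1$, and decide for $\xi=1$ when $W\ne0$ and $|\arg W|\le\pi/4$.

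If $\xi=1$, an error requires $|W-1|^2\ge1/2$, which has probability at most $2V$. If $\xi=0$, then $\varphi_0$ is uniform and the distribution of $W$ is rotation invariant, so an error has probability at most $1/4$. Hence $P_{\rm err}\le1/8+V$, and
\begin{equation}
 \bar n=136\,K^2/|R(\Omega/K)|^2
 \label{eq:upper}
\end{equation}
gives $P_{\rm err}\le1/4$. Since $R$ is continuous and $R(0)=1$, this count is finite for large $K$ whatever the detector. That includes the detector of Ref.~\cite{vdVJ}.

Chains also work for weak and nonclassical signals. Consider states with $\langle z^{\hat N}\rangle<\infty$ for some $z>1$, which include all Poissonian and Gaussian states. Let $p$ have any shape with standard deviation $\sigma$. In App.~\ref{app:chain} we show that two such states that differ after averaging over a global phase can be distinguished, with any fixed error, using
\begin{equation}
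 \bar n\le C(1+\sigma\Omega)^2
 \label{eq:general}
\end{equation}
counts in total over a fixed number of runs. The constant $C$ does not depend on $p$.

The global phase itself stays hidden, as it does for one mode \cite{Bartlett}, because a constant $\theta$ changes neither the auxiliary state nor the measurement. Thus \textit{with incoherent auxiliary light, two such density matrices are equivalent if and only if they agree after averaging over one global phase.}

\textit{Optimal number of photocounts---}A better network or nonclassical auxiliary light might be expected to outperform the chain. We now bound all such schemes in terms of the Fisher information of the folded timing error,
\begin{equation}
 F_K=4\int_0^{K\tau}\Big(\dv{s}\sqrt{p_K(s)}\Big)^2\dd{s}.
\end{equation}
The idea is that the auxiliary light is unchanged by Eq.~(\ref{eq:U}). Random phases on the comb lines can therefore be interpolated by a slowly varying $\theta(\nu)$. This delays each photon by about one period, which the timing error hides. In App.~\ref{app:lower} we prove that, whenever $F_K<\Omega^2$, the records of $\hat\rho$ and $\Delta\hat\rho$ satisfy
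\begin{equation}
 1-B\le\frac{\pi^2}{24}\,\frac{\bar nF_K}{(\Omega-\sqrt{F_K})^2}.
 \label{eq:lower}
\end{equation}
This holds for every $M$, every state, every network and all incoherent auxiliary light on the grid. The count $\bar n$ includes auxiliary photons. By the triangle inequality, the bound holds for any two states with the same diagonal if its right side is multiplied by four. It also holds for the total count in independent runs, since $1-\prod_iB_i\le\sum_i(1-B_i)$.

Let $n_*(K)$ be the infimum of the mean counts with which any state can be told from its diagonal part with $P_{\rm err}\le1/4$. Take a Gaussian response with $\sigma\Omega\ge2$. Appendix~\ref{app:gauss} shows that $F_K\le1/\sigma^2$, so $\Omega-\sqrt{F_K}\ge\Omega/2$. Equation~(\ref{eq:err}) requires $B\le\sqrt3/2$, and Eq.~(\ref{eq:lower}) then gives $n_*(K)\ge0.081\,\Omega^2/F_K$.

For $K\le\sigma\Omega$, App.~\ref{app:gauss} also shows that $F_K\le2\delta^2/(e^{\sigma^2\delta^2}-1)$. Combining this with Eq.~(\ref{eq:upper}), we find for all $1\le K\le\sigma\Omega$
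\begin{equation}
 \frac1{40}\le\frac{n_*(K)}{K^2\exp(\sigma^2\Omega^2/K^2)}\le136.
 \label{eq:law}
\end{equation}
With no restriction on the auxiliary frequencies, we use $F_K\le1/\sigma^2$ for the lower bound and $K=\lceil\sigma\Omega\rceil$ for the upper bound, and obtain
\begin{equation}
 \frac{(\sigma\Omega)^2}{13}\le\inf_Kn_*(K)\le370\,\lceil\sigma\Omega\rceil^2.
\end{equation}

Equations~(\ref{eq:general}) and (\ref{eq:lower}) give the same scaling for each fixed pair of states covered by Eq.~(\ref{eq:general}). This is our principal result: \textit{if two such density matrices have the same diagonal but differ after a global phase average, the number of photocounts needed to distinguish them with a slow Gaussian detector is at least of order $e^{\sigma^2\Omega^2}$ without auxiliary light, and is of order exactly $\sigma^2\Omega^2$ with the best incoherent auxiliary light.} The quadratic law holds equally for any response of fixed shape with finite variance and finite Fisher information, since the latter scales as $1/\sigma^2$.

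As an example, take a $25$~GHz comb and $\sigma=50$~ps, so that $\sigma\Omega\approx7.85$. By Eq.~(\ref{eq:law}), no state can be told from its diagonal part with fewer than $10^{25}$ counts in the absence of auxiliary light. With two phase-random lasers ($K=2$), $3\times10^9$ counts separate $\xi=1$ from $\xi=0$. With twelve ($K=7$), $2.4\times10^4$ counts suffice.

\textit{Conclusion---}We have found when the density matrix of a pulse train may be replaced by a stationary mixture of number states. If the train is the only light in a passive network, the replacement is exact for all states precisely when the detector response vanishes at every beat frequency of the comb. Otherwise its error is bounded by Eq.~(\ref{eq:sharp}). Once light at other frequencies is admitted, even phase-random light, the coherence between lines is measurable at a cost only quadratic in the response time. The parameter $\xi$ is therefore a physical property of the source, and only the global phase is a convention.

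Our bounds assume lines that stay sharp during the observation, and they exclude feedback. We have not found the best constant in the quadratic law. For a response with sharp edges $F_K$ can be infinite, and there we have proved only that a quadratic count suffices.

\appendix

\section{Chains for arbitrary states}\label{app:chain}

We first find a moment that separates the two states. After a global phase average, the only normally ordered moments that survive are
\begin{equation}
 G=\langle\hat a_{k_1}^\dagger\cdots\hat a_{k_r}^\dagger\hat a_{j_1}\cdots\hat a_{j_r}\rangle.
\end{equation}
The Cauchy--Schwarz inequality and the binomial theorem give
\begin{equation}
 |G|\le\langle{:}\hat N^r{:}\rangle\le\frac{r!\,\langle z^{\hat N}\rangle}{(z-1)^r}.
\end{equation}
In the series for the normally ordered characteristic function these moments are divided by $(r!)^2$. The series therefore converges everywhere, and the moments determine the averaged state. If the averages of $\hat\rho$ and $\hat\rho'$ differ, some moment takes different values $G\ne G'$. Fix that moment.

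Take $K=\lfloor\sqrt2\,\sigma\Omega\rfloor+1$. For two independent timing errors $s$ and $s'$,
\begin{equation}
 v^2=\E\cos[\delta(s-s')]\ge1-\sigma^2\delta^2\ge\tfrac12.
\end{equation}

For each $i=1,\ldots,r$, build a chain of links that starts at $\omega_{k_i}$, steps up by $\delta$ and back, and then proceeds to $\omega_{j_i}$. The initial detour ensures that every chain has two distinct end links. Each chain has at most $MK+1$ links. Every interior vertex has its own phase-random laser, which delivers $|\beta|^2=\mu/2$ to each of its two links, and we choose $\mu=K$. Each of the $2r$ ends receives its signal line with amplitude factor $g=\sqrt{\eta/2r}$, where $\eta>0$ is the efficiency.

Divide the $X$ of each link by $\sqrt{\mu/2}$ for each auxiliary input and by $g$ for a signal input. Call the result $Y$, and let $W$ be the product of all the $Y$.

Suppose first that the signal is coherent with amplitudes $\alpha_j$, and fix the auxiliary phases. The links are then independent. By Eq.~(\ref{eq:link}) the auxiliary amplitudes cancel along each chain, so $\E W=\prod_i\alpha_{k_i}^*\alpha_{j_i}$. There are fewer than $rMK$ interior links, and each has
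\begin{equation}
 \E|Y|^2=1+\frac{4}{\mu v^2}\le1+\frac8K.
\end{equation}
An end link fed by line $j$ has
\begin{equation}
 \E|Y|^2=\Big(1+\frac{2}{\mu v^2}\Big)|\alpha_j|^2+\frac{1}{g^2v^2}\le5|\alpha_j|^2+\frac{2}{g^2}.
\end{equation}
None of these expressions depends on the auxiliary phases.

Both $\E W$ and $\E|W|^2$ are finite linear combinations of integrals of the rates in Eq.~(\ref{eq:wn}). By the optical equivalence theorem \cite{MandelWolf}, their values for a general signal follow on replacing $\alpha_j$ by $\hat a_j$ in normal order. The inequalities above hold coefficient by coefficient, and normally ordered products of number operators have nonnegative means. Hence $\E W=G$ and
\begin{equation}
 \E|W|^2\le Q\equiv e^{8rM}\Big\langle{:}\prod_{\rm ends}\big(5\hat a^\dagger\hat a+2/g^2\big){:}\Big\rangle,
\end{equation}
where $\hat a$ is the line that feeds the end in question. The number $Q$ is finite and does not depend on $p$.

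Write $P-P'=(\sqrt P-\sqrt{P'})(\sqrt P+\sqrt{P'})$. The Cauchy--Schwarz inequality gives
\begin{align}
 |G-G'|^2&=\Big|\int W(P-P')\Big|^2\nonumber\\
 &\le4(1-B)(Q+Q').
\end{align}
So $1-B$ is bounded below by a positive number independent of $p$. By Eq.~(\ref{eq:err}), a number of runs independent of $p$ achieves any fixed error. Each run uses at most $rMK$ lasers and has mean count at most $\langle\hat N\rangle+rMK^2$. This proves Eq.~(\ref{eq:general}), with $C$ depending only on the two states, $\eta$ and the allowed error.

\section{Lower bound with incoherent auxiliary light}\label{app:lower}

We purify the timing noise and act on the purifying system, a method from noisy quantum metrology \cite{Fujiwara,Escher,Demkowicz}. The additional step is to choose this action so that it randomizes all the comb lines at a cost independent of $M$. Finiteness of $F_K$ is understood to include absolute continuity of the periodic function $\sqrt{p_K}$.

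\textit{Moving the phases.} Represent losses by extra vacuum ports. The network then mixes only modes of equal frequency, so it commutes with $\hat U_\theta$. The auxiliary state is invariant under $\hat U_\theta$. Shifting the phase of each signal line by $\theta(\omega_j)$ is therefore the same as applying $\hat U_\theta$ to the light that is detected, whatever values $\theta$ takes between the lines. Let $P_\theta$ be the resulting distribution of the record, so that $P_0$ belongs to $\hat\rho$. Let $\bar n_\nu$ be the mean number of detected photons of frequency $\nu$. It does not depend on $\theta$, and $\sum_\nu\bar n_\nu=\bar n$.

\textit{Purifying the timing error.} Expand
\begin{equation}
 \sqrt{p_K(s)}=\frac{1}{\sqrt{K\tau}}\sum_{\zeta\in\delta\mathbb Z}\gamma_\zeta e^{i\zeta s},
\end{equation}
and let $Z$ be a random variable equal to $\zeta$ with probability $|\gamma_\zeta|^2$. Parseval's identity gives $\E Z^2=F_K/4$.

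Give each detected photon an environment with orthonormal basis $\ket{x}$, $x\in\omega_0+\delta\mathbb Z$, through the isometry
\begin{equation}
 \hat J\ket{d,\nu}=\ket{d,\nu}\ket{e_\nu},\qquad\ket{e_\nu}=\sum_\zeta\gamma_\zeta\ket{\nu+\zeta}.
\end{equation}
Parseval's identity also gives $\braket{e_\nu}{e_{\nu'}}=R(\nu'-\nu)$. By Eq.~(\ref{eq:povm}), the real detector is thus $\hat J$ followed by a detector with perfect timing.

\textit{Comparing two purifications.} Let $h$ be a real Lipschitz function, set $\hat h=\sum_xh(x)\ket{x}\bra{x}$ on the environment, and choose
\begin{equation}
 \theta(\nu)=\E\,h(\nu+Z).
 \label{eq:theta}
\end{equation}
Let $\ket{\Psi_n}$ purify the $n$-photon block of the detected light, with squared norm equal to the probability of $n$. Define the unit vectors
\begin{align}
 \ket{\Phi_\theta}&=\bigoplus_n\big(\hat Je^{i\theta(\hat\nu)}\big)^{\otimes n}\ket{\Psi_n},\\
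 \ket{\Phi_h}&=\bigoplus_n\big(e^{i\hat h}\hat J\big)^{\otimes n}\ket{\Psi_n}.
\end{align}
Perfect detection yields $P_\theta$ from the first. It yields $P_0$ from the second, because $\hat h$ acts only on the environment.

Components with different lists of photon frequencies $\nu_1,\ldots,\nu_n$ are orthogonal. So $\|\Phi_\theta-\Phi_h\|^2$ is the average over these lists of
\begin{equation}
 \E\Big|e^{i\sum_l\theta(\nu_l)}-e^{i\sum_lh(\nu_l+Z_l)}\Big|^2\le\sum_l{\rm Var}\,h(\nu_l+Z),
\end{equation}
where the $Z_l$ are independent copies of $Z$. We have used $|e^{ia}-e^{ia'}|\le|a-a'|$ and Eq.~(\ref{eq:theta}). Since $B\ge|\braket{\Phi_\theta}{\Phi_h}|\ge1-\frac12\|\Phi_\theta-\Phi_h\|^2$, and a variance is at most the mean square deviation from any constant,
\begin{equation}
 1-B(P_0,P_\theta)\le\frac12\sum_\nu\bar n_\nu\,\E\big[h(\nu+Z)-h(\nu)\big]^2.
 \label{eq:var}
\end{equation}

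\textit{Choosing $h$.} Extend $\omega_j$ to all integers $j$. Let $h$ be continuous, with slope $y_j/\Omega$ on $[\omega_j,\omega_{j+1}]$, where $(y_j)$ is a bounded sequence. Equation~(\ref{eq:theta}) gives
\begin{gather}
 \theta(\omega_{j+1})-\theta(\omega_j)=\sum_kA_ky_{j+k}\equiv(Ay)_j,\\
 A_k=\E\max\big(0,1-|Z/\Omega-k|\big).
\end{gather}
The $A_k$ are nonnegative and sum to one. With $\epsilon=\sqrt{F_K}/\Omega<1$, we have $1-A_0\le\E|Z|/\Omega\le\epsilon/2$. The kernel of $1-A$ therefore has $\ell^1$ norm at most $\epsilon$. By the Neumann series, $A^{-1}$ is a convolution whose kernel has $\ell^1$ norm at most $1/(1-\epsilon)$.

Draw the $u_j$ independently and uniformly from $[-\pi,\pi]$, and put $y=A^{-1}u$. Fix the additive constant in $h$ so that $\theta(\omega_0)$ is uniform modulo $2\pi$ and independent of $u$. The phases $\theta(\omega_j)$ are then independent and uniform modulo $2\pi$. Denoting the average over these choices by a bar, $\overline{P_\theta}$ is the distribution of the record for $\Delta\hat\rho$.

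Minkowski's inequality gives $\overline{y_j^2}\le\pi^2/[3(1-\epsilon)^2]$. Applying the Cauchy--Schwarz inequality to the integral of $h'$, we obtain for every $\nu$ and $\zeta$
\begin{equation}
 \overline{[h(\nu+\zeta)-h(\nu)]^2}\le\frac{\pi^2\zeta^2}{3\Omega^2(1-\epsilon)^2}.
\end{equation}
Finally we average Eq.~(\ref{eq:var}), and use the concavity of $B$ and $\E Z^2=F_K/4$:
\begin{equation}
 1-B(P_0,\overline{P_\theta})\le\frac{\bar n}{2}\cdot\frac{F_K}{4}\cdot\frac{\pi^2}{3(\Omega-\sqrt{F_K})^2}.
\end{equation}
This is Eq.~(\ref{eq:lower}).

\section{Gaussian response}\label{app:gauss}

Folding cannot increase the Fisher information, because $(\sum p')^2/\sum p\le\sum p'^2/p$ for the sum over translates. For a Gaussian this gives $F_K\le1/\sigma^2$.

For the finer bound, let $v=e^{-\sigma^2\delta^2/2}$. Then $p_K(s)=\vartheta(\delta s)/K\tau$, where by Jacobi's triple product
\begin{align}
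 \vartheta(x)&=1+2\sum_{q\ge1}v^{q^2}\cos qx\nonumber\\
 &=\prod_{m\ge1}(1-v^{2m})\big|1+v^{2m-1}e^{ix}\big|^2.
\end{align}
Expanding the logarithm of the product gives
\begin{equation}
 (\ln\vartheta)'=-2\sum_{q\ge1}(-1)^{q-1}\frac{v^q\sin qx}{1-v^{2q}},
\end{equation}
and so
\begin{equation}
 \frac{F_K}{\delta^2}=\int_0^{2\pi}\vartheta'\,(\ln\vartheta)'\frac{\dd{x}}{2\pi}=2\sum_{q\ge1}(-1)^{q-1}\frac{q\,v^{q^2+q}}{1-v^{2q}}.
\end{equation}
If $K\le\sigma\Omega$, then $v^2\le1/e$, and the magnitudes of successive terms have ratio at most $2v^4<1$. The alternating sum is at most its first term, which gives
\begin{equation}
 F_K\le\frac{2\delta^2}{e^{\sigma^2\delta^2}-1}.
\end{equation}
Hence $\Omega^2/F_K\ge\frac12(1-1/e)K^2e^{\sigma^2\delta^2}$. Since $0.081\times\frac12(1-1/e)>1/40$, the lower bound in Eq.~(\ref{eq:law}) follows.

For $K=1$ and $v\to0$ we have $\tau p_1(t)=1+2v\cos\Omega t+O(v^4)$. One minus the overlap of $p_1$ with its shift by $s$ is
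\begin{equation}
 \frac12\int_0^\tau\Big[\sqrt{p_1(t)}-\sqrt{p_1(t-s)}\Big]^2\dd{t}=v^2\sin^2\frac{\Omega s}{2}+O(v^3),
\end{equation}
uniformly in $s$. Therefore $1-b=e^{-\sigma^2\Omega^2}[1+O(v)]$.

\end{document}
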